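\documentclass[twoside,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ts}{\mathcal{T}_s}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{A Sharp Antenna Threshold for Safeguarding Dense Wireless Networks Against Colluding Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how many colluding eavesdroppers a dense wireless network can withstand.
The network has $n$ randomly located full-duplex (FD) nodes and experiences fast Rayleigh fading with path loss exponent $\alpha>2$.
Every form of coding, jamming, relaying and feedback is allowed.
Let $\rho$ be the ratio of the total number of eavesdropping antennas to the total number of legitimate transmit antennas.
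For $\rho<1$, we show that network-wide secrecy throughput grows at least linearly in $n$, even if the eavesdroppers are noiseless and occupy arbitrary unknown positions.
For $\rho>1$ and randomly located eavesdroppers, we show that no scheme exceeds order $\sqrt n$ when $\alpha>3$, $\sqrt n\log n$ when $\alpha=3$, or $n^{2-\alpha/2}$ when $\alpha<3$, however large the transmit power is.
Order $\sqrt n$ remains achievable up to logarithmic factors.
Hence the scaling exponent is discontinuous at $\rho=1$ for every $\alpha>2$, and for $\alpha\ge3$ it drops from exactly $1$ to exactly $1/2$.
Half-duplex networks have the same threshold.
\end{abstract}

\section{Introduction}

\IEEEPARstart{J}{amming} is one of the few defenses available to a decentralized wireless network (DWN) that has no pre-shared keys and cannot locate its eavesdroppers.
It builds on Wyner's wiretap channel \cite{Wyner} and on artificial noise \cite{Goel}.
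Stochastic geometry has been used to evaluate the secrecy throughput of DWNs with guard zones \cite{Zhou} and with multi-antenna transmitters \cite{ZhangZhou}.
Zheng, Wang, Yang and Lee \cite{Zheng} let full-duplex (FD) receivers radiate the jamming signals, and optimized the density of such receivers against non-colluding multi-antenna eavesdroppers.
Each of these works evaluates a prescribed single-hop scheme.
They leave open the underlying design question: given the numbers of nodes and antennas on the two sides, how much secret traffic can the network carry with the best possible scheme?

For large networks this question is usually posed as a scaling law.
Without secrecy, multi-hop forwarding among $n$ nodes in a fixed area delivers a throughput of order $\sqrt n$ \cite{Gupta,Franceschetti}.
Hierarchical cooperation \cite{Ozgur} and ergodic interference alignment \cite{Nazer,Niesen} raise it to essentially $n$.
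With secrecy, the known results are much weaker.
The authors in \cite{Koyluoglu} retain order $\sqrt n$ when the ratio of the eavesdropper density to the node density vanishes faster than $(\log n)^{-2}$, with a slightly stronger condition under collusion.
Eavesdroppers at unknown locations are handled by jamming in \cite{Vasudevan} and by secret sharing in \cite{Capar}, again for a vanishing ratio.
The authors in \cite{ZhangFu} use jamming receivers with self-interference (SI) cancellation, and retain order $\sqrt n$ against colluding eavesdroppers whose relative density decays polynomially.
In \cite{Mirmohseni}, cooperative beamforming yields an unbounded secure rate against roughly $n^{1/(2+2/\alpha)}$ colluding eavesdroppers.

For a single link, it is well understood that secrecy at high power is governed by antenna counts \cite{Khisti}.
A related count appears in \cite{Koyluoglu}: in a fading model without geometry, each of $n_p$ pairs obtains $[1/2-n_e/n_p]^+$ secure degrees of freedom against $n_e$ colluding eavesdroppers.
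That result lets the power grow with the number of users fixed.
In a growing network the power is fixed, and a typical node is about $\sqrt n$ times closer to an eavesdropper than to its destination.
To our knowledge, linear secrecy throughput has not been shown in this setting against a linear number of colluding eavesdroppers.
Nor has any converse shown that a constant ratio of eavesdroppers can reduce the exponent of a dense network.

\subsection{Our Work and Contributions}
We keep the propagation model, the multi-antenna terminals and the FD operation of \cite{Zheng}.
We pair the nodes at random, let all eavesdroppers collude, and place no restriction on the scheme.
The outcome is governed by the ratio $\rho$ of eavesdropping antennas to legitimate transmit antennas.
Our contributions are as follows.

\begin{itemize}
\item
For $\rho<1$, we give a scheme under which every pair obtains a secrecy rate that does not decay with $n$.
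It works for every placement of the eavesdroppers and uses no knowledge of their positions or channels.
The scheme extends ergodic alignment \cite{Nazer} so that jamming fills almost all signal dimensions and yet cancels at every legitimate receiver.
Aligned jamming itself is an established idea \cite{Bassily,Mukherjee}.

\item
For $\rho>1$, we prove an upper bound that holds for all interactive schemes and all transmit powers, even with a free public channel.
It starts from a dependence balance argument \cite{Hekstra,Gohari}.
The main new ingredient is a tail bound, uniform in $n$, on the zero-forcing noise of a randomly located antenna array that has only slightly more antennas than there are signals.

\item
We show that the upper bound is tight to within logarithmic factors for $\alpha\ge3$.
Thus an arbitrarily small relative change in the number of eavesdroppers around $\rho=1$ changes the secrecy throughput by a factor $n^{1/2+o(1)}$.
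We also show that half-duplex (HD) nodes have the same threshold.
\end{itemize}

Two cases remain open.
For $2<\alpha<3$ we prove that the exponent jumps at $\rho=1$, but above the threshold we only locate it between $1/2$ and $2-\alpha/2$.
We do not treat $\rho=1$.

\subsection{Organization and Notations}
Section II gives the model and the main theorem.
Sections III and IV treat $\rho<1$ and $\rho>1$, respectively, and Section V concludes.
Longer proofs are placed in the Appendix.

\emph{Notations}:
$(\cdot)^H$ and $(\cdot)^T$ are the conjugate transpose and the transpose, and $\log$ has base $2$.
We write $H(\cdot)$ and $h(\cdot)$ for entropy and differential entropy.
``Projector'' means orthogonal projector, and w.h.p. means with probability tending to one as $n\to\infty$.
Positive constants $c$ and $C$ may change from line to line and never depend on $n$.
Table \ref{tab} collects the main symbols.

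\begin{table}[t]
\caption{Main Symbols}\label{tab}
\centering
\begin{tabular}{c|l}
\hline
Symbol & Meaning\\ \hline\hline
$n$, $m$ & Numbers of nodes and of eavesdroppers\\ \hline
$K$, $K_e$ & Total transmit and eavesdropping antennas\\ \hline
$\rho$ & Limit of $K_e/K$\\ \hline
$N_a$ & Bound on the antennas at one terminal\\ \hline
$\bm H$, $\bm G$ & Legitimate and eavesdropping channel matrices\\ \hline
$\bm\Sigma$ & Zero-forcing noise covariance $(\bm G^H\bm G)^{-1}$\\ \hline
$\Ts$ & Network-wide secrecy throughput\\ \hline
\end{tabular}
\end{table}

\section{System Model}

We place an even number $n$ of trusted nodes and $m$ eavesdroppers independently and uniformly on the unit torus $\mathbb R^2/\mathbb Z^2$.
The wrap-around distance removes edge effects.
Node $2p-1$ is the source and node $2p$ is the destination of pair $p$, for $1\le p\le n/2$.
Each node has between $1$ and $N_a$ transmit antennas and between $1$ and $N_a$ receive antennas.
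Each eavesdropper has between $1$ and $N_a$ antennas.
These numbers are deterministic and $N_a$ is fixed.
The nodes have $K$ transmit antennas in total, the eavesdroppers have $K_e$ antennas in total, and
\begin{equation}
K_e/K\to\rho\in(0,\infty).
\end{equation}

In slot $t$, the stacked input $\bm x(t)\in\mathbb C^K$ produces the legitimate and eavesdropped signals
\begin{equation}
\bm y(t)=\bm H(t)\bm x(t)+\bm w(t),\quad
\bm z(t)=\bm G(t)\bm x(t)+\bm w_e(t).
\end{equation}
The noise entries are independent $\CN(0,1)$ variables.
The gain between antennas of two terminals at distance $d$ is $\CN(0,d^{-\alpha})$ with $\alpha>2$, independently over antenna pairs and slots.
Nodes work in the FD mode with SI canceled, so the diagonal blocks of $\bm H$ are zero.
Each node has expected average power at most $P$.
As in \cite{Nazer}, $\bm H(t)$ is known to all terminals at time $t$.
Only the eavesdroppers know $\bm G(t)$.

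\subsection{Wiretap Encoding and Performance Metrics}
In a code of length $N$, source $p$ holds a uniform message $W_p$ of $NR$ bits, and the messages are independent.
The input of a node may be any function of its message, its private randomness, its past outputs, the values of $\bm H$ so far, and a public random seed.
The eavesdroppers pool everything they have.
Their view $E$ consists of all $\bm z(t)$, $\bm H(t)$, $\bm G(t)$ and the seed.

For given locations, a rate $R$ is achievable if there are codes for which, as $N\to\infty$, the probability of any decoding error vanishes and
\begin{equation}\label{secrecy}
d_{\rm TV}\big(P_{WE},P_WP_E\big)\to0,\qquad W=(W_p)_p,
\end{equation}
where $d_{\rm TV}$ is total variation distance.
Thus all messages of all pairs are jointly secret.
The \emph{network-wide secrecy throughput} $\Ts$ is $n/2$ times the supremum of the achievable rates.
It is a function of the random locations.
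The definition lets a code depend on the eavesdroppers' locations, but our schemes do not use them.
Our converse uses only $I(W;E)=o(N)$, which follows from \eqref{secrecy}.

Define
\begin{equation}
f_\alpha(n)\triangleq
\begin{cases}
n^{2-\alpha/2},&2<\alpha<3,\\
\sqrt n\log n,&\alpha=3,\\
\sqrt n,&\alpha>3.
\end{cases}
\end{equation}
The following theorem is our main result.

\begin{theorem}\label{thm:main}
Fix $P>0$ and $\alpha>2$.
\begin{enumerate}
\item If $\rho<1$, then w.h.p. $cn\le\Ts\le Cn\log n$.
\item If $\rho>1$, then w.h.p. $\Ts\ge c\sqrt n\,(\log n)^{-(\alpha+7)/2}$, and
$\PP\{\Ts>uf_\alpha(n)\}\le C/u+o(1)$ for every $u>0$.
\end{enumerate}
In particular, for $\alpha\ge3$ we have, in probability,
\begin{equation}
\frac{\log\Ts}{\log n}\to
\begin{cases}1,&\rho<1,\\ 1/2,&\rho>1.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Part 1 is proved in Section III-C. Part 2 consists of Theorems \ref{thm:upper} and \ref{thm:multihop}.
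\end{IEEEproof}

For the antenna configuration of \cite{Zheng}, pairs have density $\lambda_f$, a source has one transmit antenna, a destination has $N_t$ jamming antennas, and eavesdroppers have density $\lambda_e$ and $N_e$ antennas each.
The threshold $\rho=1$ then reads $\lambda_eN_e=\lambda_f(1+N_t)$.

\section{Fewer Eavesdropping Antennas Than Transmit Antennas}
In this section we first build a channel on which jamming is harmless to the legitimate nodes.
We then bound the leakage on that channel and convert the bound into a secrecy rate for every pair.

\subsection{Aligned Jamming}
Fix an even integer $T$ and let $\bm a\triangleq T^{-1/2}((-1)^t)_{t=1}^T$.
Some nodes are designated as listeners, and listener $j$ is assigned one transmit antenna $k(j)$ of another node.
In one \emph{aligned use} of the network, each antenna $k$ sends a block $\bm x_k\in\mathbb C^T$ whose entries sum to zero.

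\begin{lemma}\label{lem:align}
With probability tending to one as $N\to\infty$, $N$ memoryless aligned uses can be carried out in $(1+o(1))TN$ slots, with the following properties.
Listener $j$ obtains
\begin{equation}\label{aligned}
y_j=h_j\,\bm a^T\bm x_{k(j)}+r_j+w_j .
\end{equation}
Here $h_j\sim\CN(0,d^{-\alpha})$ is known to all, $d$ is the length of the link, and the $w_j$ are independent $\CN(0,1)$ noises.
The residual $r_j$ is a linear function of the transmitted symbols, with known coefficients that can be made arbitrarily small in probability.
The eavesdroppers observe the $T$ slots of each use through independent copies of $\bm G$, which are independent of the legitimate fading.
\end{lemma}
\begin{IEEEproof}
We adapt the state matching of \cite{Nazer}.
Let $\sigma$ negate the entries of $\bm H$ that connect each $k(j)$ to the first receive antenna of $j$.
This map preserves the law of $\bm H$.
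Partition the values of $\bm H$ into finitely many classes that are permuted by $\sigma$, such that classes of diameter at most $\eta$ carry probability at least $1-\eta$.
From the seed, draw independent classes $\mathcal C_1,\dots,\mathcal C_N$, each distributed as the class of $\bm H$.

Divide time into $T$ epochs of $N+\lceil N^{2/3}\rceil$ slots.
In epoch $t$, give each slot to the first use $i$ not yet served in that epoch for which the current $\bm H$ lies in $\sigma^t\mathcal C_i$.
If there is no such use, the slot is silent.
By Chebyshev's inequality, all uses are served in all epochs with probability tending to one.

The matrices of use $i$ are $\sigma^t\bm H^\circ(t)$, where the $\bm H^\circ(t)$ are conditionally independent draws from $\mathcal C_i$.
Listener $j$ adds its $T$ outputs and divides by $\sqrt T$.
If all $\bm H^\circ(t)$ were equal to $\bm H^\circ(1)$, every block other than $\bm x_{k(j)}$ would cancel because its sum is zero, and we would get \eqref{aligned} with $r_j=0$.
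The differences $\bm H^\circ(t)-\bm H^\circ(1)$ produce $r_j$, and they vanish in probability as $\eta\to0$.
The schedule does not depend on $\bm G$.
\end{IEEEproof}

We always fix the network first, then choose $\eta$ small, and then let $N\to\infty$.
We analyze the memoryless uses, since the scheduling failure changes all probabilities by $o(1)$ only.

\subsection{Information Leakage}
Fix $Q>0$ and $0<\theta<1$.
To convey a symbol $V_k$, antenna $k$ sends
\begin{equation}\label{signal}
\bm x_k=\sqrt Q\,(S_k\bm a+\bm u_k),\quad
S_k=\sqrt{1-\theta}\,V_k+\sqrt\theta\,V_k'.
\end{equation}
Here $V_k'\sim\CN(0,1)$, and the jamming vector $\bm u_k$ is standard complex Gaussian on the $(T-2)$-dimensional space orthogonal to $\bm a$ and to the all-ones vector $\bm 1$.
Both are drawn privately and afresh for each use.
Apart from the residual, a listener sees $\sqrt Q\,h_jS_{k(j)}+w_j$ and none of the jamming vectors.

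\begin{proposition}\label{prop:leak}
Let $K_e\le(1-\epsilon)K$ and $T\ge2/\epsilon$, and let $\bm V=(V_k)_k$ be standard complex Gaussian.
Let $\bm Z$ denote the noiseless eavesdropped signals of one aligned use, and $\mathcal G$ the $T$ eavesdropping matrices.
For every placement of the terminals,
\begin{equation}\label{leak}
I(\bm V;\bm Z\mid\mathcal G)\le K\Big(1-\frac\epsilon2\Big)\log\frac1\theta .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Please see Appendix \ref{app:leak}.
\end{IEEEproof}

A listener can decode $\log(1/\theta)-O(1)$ bits per use when $Q$ is large.
So \eqref{leak} leaves a gap proportional to $K$ once $\theta$ is small enough.
The bound does not say which antennas are protected, and an antenna next to an eavesdropper may be fully exposed.
We therefore let every pair collect random bits from every antenna and distill a key from them.

\subsection{Network-wide Secrecy Throughput}
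Key distillation relies on the following quantitative form of the random binning theorem of \cite{Yassaee}.

\begin{lemma}\label{lem:hash}
Let $(D_1,\dots,D_q)$ take values in a finite set $\mathcal D$, and let $E$ be any random variable.
Suppose that $H(D_{\mathcal P}|E)\ge(r+\gamma)|\mathcal P|$ for all $\mathcal P\subseteq\{1,\dots,q\}$, where $r,\gamma>0$.
Take $J$ independent copies, and map each sequence $D_p^J$ to $\lfloor rJ\rfloor$ bits by an independent uniformly random function.
Then the outputs are jointly uniform and independent of $E^J$ and the functions, up to total variation
\begin{equation}\label{hash}
\frac{2^{q+2}(\log|\mathcal D|+3)^2}{J\gamma^2}+2^{q/2-J\gamma/4}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Please see Appendix \ref{app:hash}.
\end{IEEEproof}

\begin{theorem}\label{thm:linear}
Let $K_e\le(1-\epsilon)K$ with $0<\epsilon<1$.
For every placement of the terminals, each pair achieves the secrecy rate
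\begin{equation}\label{rate}
R=\frac\epsilon8\min\Big\{1,\frac{2^{-6/\epsilon}P}{N_a}\Big\}.
\end{equation}
The scheme does not depend on the eavesdroppers' locations, and it remains secret if their noise is removed.
\end{theorem}
\begin{IEEEproof}
Please see Appendix \ref{app:linear}.
\end{IEEEproof}

Theorem \ref{thm:linear} gives $\Ts\ge cn$ for $\rho<1$.
The matching bound is the standard one of \cite{Ozgur} and ignores secrecy.
W.h.p. no other node lies within distance $1/n$ of node $1$, so the matrix $\bm H_1$ of gains out of node $1$ satisfies $\E\|\bm H_1\|_F^2\le N_a^2n^{1+\alpha}$.
The cut-set bound and Jensen's inequality give
\[
R\le N_a\log(1+P)+N_a\log(1+\E\|\bm H_1\|_F^2)=O(\log n).
\]
This proves part 1 of Theorem \ref{thm:main}.

\section{More Eavesdropping Antennas Than Transmit Antennas}
Throughout this section we multiply all distances by $s\triangleq\sqrt n$, so that the nodes have unit density.
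The model is unchanged if $P$ is replaced by $Pn^{\alpha/2}$.
Since $K_e\ge K$, the matrix $\bm G$ has full column rank almost surely.
The eavesdroppers can therefore compute
\begin{equation}\label{zf}
\tilde{\bm z}\triangleq\bm\Sigma\bm G^H\bm z=\bm x+\bm\nu,\qquad
\bm\Sigma\triangleq(\bm G^H\bm G)^{-1},
\end{equation}
where $\bm\nu\sim\CN(\bm0,\bm\Sigma)$ given $\bm G$.
Jamming has no effect on $\bm\nu$.
We show that $\bm\nu$ limits the secrecy rate across a cut, and then that $\bm\nu$ is small.

\subsection{Secrecy Rate Across a Cut}
Split the nodes into two sets $A$ and $B$.
Let $n_{AB}$ be the number of pairs with source in $A$ and destination in $B$.
Write $\bm H_{BA}$ for the channel from $A$ to $B$, $\bm G_A$ for the columns of $\bm G$ that belong to $A$, and $\bm\Sigma_{AA}$ for the corresponding block of $\bm\Sigma$.

\begin{proposition}\label{prop:cut}
For any locations and any $P$, every achievable rate satisfies $n_{AB}R\le\bar\Delta$, where $\bar\Delta$ is the mean over the fading of
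\begin{align}\label{Delta}
\Delta\triangleq{}&\log\det(\bm I+\bm H_{BA}\bm\Sigma_{AA}\bm H_{BA}^H)\nonumber\\
&+\log\det(\bm I+\bm H_{AB}\bm\Sigma_{BB}\bm H_{AB}^H)\nonumber\\
&+\log\frac{\det(\bm G_A^H\bm G_A)\det(\bm G_B^H\bm G_B)}{\det(\bm G^H\bm G)}.
\end{align}
This remains true if the nodes know all values of $\bm H$ and $\bm G$ in advance and have an unlimited noiseless public channel.
\end{proposition}
\begin{IEEEproof}
Please see Appendix \ref{app:cut}.
\end{IEEEproof}

In the first two terms, the eavesdroppers' estimation error plays the role of the transmit power.
The third term is nonnegative and equals $I(\bm\nu_A;\bm\nu_B)$ for the given fading.
It accounts for secrets that the two sides create by jamming at the same time.

\subsection{Zero-Forcing Noise}
The eavesdroppers must cancel all signals exactly, including distant ones of unlimited power.
Moreover, many small regions contain more transmit antennas than eavesdropping antennas.
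The next lemma shows that a global surplus is nevertheless enough.

\begin{lemma}\label{lem:zf}
Place at most $c_1n$ terminals independently and uniformly on a rectangular torus whose sides lie in $[s/2,s]$, and suppose that $K_e-K\ge c_2n$.
For all large $n$, every transmit antenna $k$ satisfies, conditionally on its own location,
\begin{equation}\label{tail}
\PP\{\Sigma_{kk}>x\}\le Cx^{-2/(\alpha-2)}\qquad\text{for all }x>0.
\end{equation}
The constant $C$ depends only on $\alpha$, $N_a$, $c_1$ and $c_2$.
\end{lemma}
\begin{IEEEproof}
Please see Appendix \ref{app:zf}.
\end{IEEEproof}

The proof shows that the $K_e-K$ spare dimensions are spread evenly over space.
It uses only translation invariance and the fact that deleting one terminal changes a null space by at most $N_a$ dimensions.

\subsection{Network-wide Secrecy Throughput}
We now apply Proposition \ref{prop:cut} to the two halves of the torus.

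\begin{theorem}\label{thm:upper}
Let $\rho>1$. For every $u>0$,
\begin{equation}
\PP\{\Ts>uf_\alpha(n)\}\le C/u+o(1),
\end{equation}
where $C$ depends only on $\alpha$, $\rho$ and $N_a$.
The bound is uniform in $P$, which may depend on $n$, and it holds with the additional resources allowed in Proposition \ref{prop:cut}.
\end{theorem}
\begin{IEEEproof}
Please see Appendix \ref{app:upper}.
\end{IEEEproof}

The function $f_\alpha$ is, up to logarithms, the cut-set bound of \cite{Ozgur} for a network whose nearest-neighbor signal-to-noise ratio is constant.
In our network that ratio grows like $n^{\alpha/2}$.
Theorem \ref{thm:upper} says that this excess power cannot be used for secret traffic.
The next theorem shows that multi-hop throughput survives.
Its proof combines Maurer's public feedback \cite{Maurer} with secret sharing, which was used in \cite{Capar} against eavesdroppers at unknown locations.

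\begin{theorem}\label{thm:multihop}
For every finite $\rho$ and every fixed $P>0$, w.h.p.
$\Ts\ge c\sqrt n\,(\log n)^{-(\alpha+7)/2}$.
The scheme uses HD nodes and does not depend on the eavesdroppers' locations.
\end{theorem}
\begin{IEEEproof}
Please see Appendix \ref{app:multihop}.
\end{IEEEproof}

\begin{corollary}\label{cor:hd}
Theorem \ref{thm:main} also holds if all nodes work in the HD mode.
\end{corollary}
\begin{IEEEproof}
Only the linear lower bound needs an argument.
Let $K_e\le(1-\epsilon)K$.
For large $n$, divide the pairs into $O(1/\epsilon)$ groups, each owning at most $\epsilon K/2$ transmit antennas.
Serve the groups in turn.
The nodes of the current group only listen, while the other $K'\ge(1-\epsilon/2)K$ antennas transmit.
Since $K_e\le(1-\epsilon/2)K'$, the key generation of Appendix \ref{app:linear} applies with $K'$ and $\epsilon/2$ in place of $K$ and $\epsilon$.
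In the final encryption step, only the sources transmit.
\end{IEEEproof}

\section{Conclusions}
A dense DWN has a sharp tolerance for colluding eavesdroppers, namely one eavesdropping antenna per legitimate transmit antenna.
Below this level, secrecy throughput is linear in the number of nodes up to a logarithm.
Above it, secrecy throughput is polynomially smaller at any power, and for $\alpha\ge3$ it falls to the multi-hop order.
The jamming antennas of the receivers count toward the threshold, but the ability to jam and listen simultaneously does not move it.
Our schemes rely on global knowledge of the legitimate fading and on very long delays.
It remains to find the exact exponent above the threshold for $2<\alpha<3$, the behavior at $\rho=1$, and what can be achieved with only local channel knowledge.

\appendix

\subsection{Proof of Proposition \ref{prop:leak}}\label{app:leak}
Regard the inputs of one use as a $K\times T$ array.
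Divided by $\sqrt Q$, it is standard Gaussian on the space $\mathcal V$ of arrays with zero row sums, which has dimension $K(T-1)$.
Let $\mathcal K\subseteq\mathcal V$ consist of the arrays whose $t$-th column lies in $\ker\bm G(t)$ for every $t$.
Then
\begin{equation}\label{dim}
\dim\mathcal K\ge K(T-1)-TK_e\ge K(\epsilon T-1)\ge\epsilon KT/2.
\end{equation}
Given $\bm Z$ and $\mathcal G$, the normalized array has covariance equal to the projector $\bm\Pi$ onto $\mathcal K$.
Hence $\bm S=(S_k)_k$ has conditional covariance $\bm\Lambda$, where
\[
\Lambda_{kk'}=\sum_{t,t'}a_t\,\Pi_{(k,t),(k',t')}\,a_{t'},\qquad \bm0\preceq\bm\Lambda\preceq\bm I.
\]

Define the $T\times T$ matrix $\Theta_{tt'}\triangleq\sum_k\Pi_{(k,t),(k,t')}$.
It satisfies $\bm\Theta\bm1=\bm0$, $\tr\bm\Theta=\dim\mathcal K$ and $\tr\bm\Lambda=\bm a^T\bm\Theta\bm a$.
Permuting the slots preserves $\mathcal V$ and the law of $\mathcal G$.
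So $\E\bm\Theta$ commutes with all permutation matrices, which forces $\E\bm\Theta=\kappa(\bm I-\bm1\bm1^T/T)$ for some $\kappa$.
Taking traces and using \eqref{dim} gives $\E\tr\bm\Lambda=\kappa\ge\epsilon K/2$.

By \eqref{signal}, $\bm V=\sqrt{1-\theta}\,\bm S+\sqrt\theta\,\bm S'$ with $\bm S'$ standard Gaussian and independent of the transmitted array.
The conditional covariance of $\bm V$ is thus $\theta\bm I+(1-\theta)\bm\Lambda$.
Concavity gives $\log(\theta+(1-\theta)\mu)\ge(1-\mu)\log\theta$ for $0\le\mu\le1$. Therefore
\begin{align*}
I(\bm V;\bm Z|\mathcal G)&=-\E\log\det(\theta\bm I+(1-\theta)\bm\Lambda)\\
&\le(K-\E\tr\bm\Lambda)\log(1/\theta),
\end{align*}
which proves \eqref{leak}.

\subsection{Proof of Lemma \ref{lem:hash}}\label{app:hash}
The variable $-\log P(D_{\mathcal P}|E)$ exceeds $\log|\mathcal D|+t$ with probability at most $2^{-t}$.
Its second moment is therefore at most $(\log|\mathcal D|+3)^2$.
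Discard all outcomes for which
\[
P(D_{\mathcal P}^J|E^J)>2^{-J(r+\gamma/2)|\mathcal P|}
\]
for some nonempty $\mathcal P$.
By Chebyshev's inequality, their probability is at most the first term of \eqref{hash}.

Fix $E^J$ and let $b=\lfloor rJ\rfloor$.
Let $\pi$ be the image of the remaining sub-probability measure under the $q$ functions, and let $\bar\pi$ be the uniform measure with the same mass.
Two outcomes that agree exactly in the coordinates $\mathcal P$ have the same image with probability $2^{-b(q-|\mathcal P|)}$.
Averaging over the functions gives
\[
\E\|\pi-\bar\pi\|_2^2\le\sum_{\mathcal P\ne\emptyset}2^{-b(q-|\mathcal P|)}2^{-J(r+\gamma/2)|\mathcal P|}\le2^{-bq}\,2^{q-J\gamma/2}.
\]
By the Cauchy--Schwarz inequality, $\E\|\pi-\bar\pi\|_1$ is at most the second term of \eqref{hash}.

\subsection{Proof of Theorem \ref{thm:linear}}\label{app:linear}
Let $T$ be the smallest even integer with $T\ge2/\epsilon$, so $T\le4/\epsilon$.
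Set $\theta=2^{-6/\epsilon}$, $Q=1/\theta$ and $R_0=6/\epsilon-2\ge4$.

\emph{1) One round.}
A round consists of $N$ aligned uses.
Each antenna $k$ draws a private uniform index $M_k$ of $\lceil NR_0\rceil$ bits.
It sends the corresponding codeword of a fresh public codebook with independent $\CN(0,1)$ entries, using \eqref{signal}.

All distances are below $1$, so $|h_j|^2$ stochastically dominates $|g|^2$ with $g\sim\CN(0,1)$.
With $r_j=0$, the mutual information from $V_{k(j)}$ to the listener is
\[
\E\log\frac{1+Q|h_j|^2}{1+\theta Q|h_j|^2}
\ge\log\frac1\theta-\E\log\Big(1+\frac1{|g|^2}\Big)>R_0.
\]
The last step uses $\E\log(1+|g|^2)\le1$ and $-\E\log|g|^2<0.84$.
Averaged over the other codebooks, the channel to the listener is memoryless and Gaussian given the fading.
By Fatou's lemma its mutual information still exceeds $R_0$ when the residual is small enough.
So every listener decodes its index with vanishing error probability.

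Let $E_0$ consist of the noiseless eavesdropped signals, the eavesdropping matrices and the codebooks of the round.
The actual view is obtained from $E_0$ and independent variables.
The joint law of $E_0$ and the indices does not depend on who listens.
Averaged over the codebooks, all transmitted symbols $V_k$ are independent Gaussians, so Proposition \ref{prop:leak} gives
\begin{equation}\label{equiv}
H(M_1,\dots,M_K|E_0)\ge NK\Big[R_0-\Big(1-\frac\epsilon2\Big)\frac6\epsilon\Big]=NK.
\end{equation}
Define $e_k\triangleq H(M_k|E_0,M_1,\dots,M_{k-1})$.
Then $\sum_ke_k\ge NK$.
By the chain rule, $H(M_{\mathcal S}|E_0)\ge\sum_{k\in\mathcal S}e_k$ for every set $\mathcal S$ of antennas.

\emph{2) Keys for all pairs.}
Run $K$ independent rounds.
In round $i$, both nodes of pair $p$ listen to antenna $p+i$ modulo $K$.
A node that owns this antenna already knows the index.
Let $D_p$ be the list of the $K$ indices collected by pair $p$, and let $E$ collect the variables $E_0$ of all rounds.
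In each round, different pairs use different antennas.
Hence, for every set $\mathcal P$ of pairs,
\[
H(D_{\mathcal P}|E)\ge\sum_{i=1}^K\sum_{p\in\mathcal P}e_{p+i}\ge NK|\mathcal P|.
\]
Repeat this $J$ times and apply Lemma \ref{lem:hash} with $r=0.9NK$ and $\gamma=0.1NK$, taking the functions from the seed.
Since $\log|\mathcal D|=O(N)$, the bound \eqref{hash} tends to zero as $J\to\infty$, uniformly in $N$.
For each $J$, choose $N$ so large that all decoding and scheduling errors together have probability at most $1/J$.
All pairs then hold jointly secret keys of $0.9$ bit per aligned use.

\emph{3) Encryption.}
Each source adds its key to its message as a one-time pad.
The ciphertexts are sent as in step 1 at $4$ bits per use, with each destination listening to its source.
Condition \eqref{secrecy} holds even if the eavesdroppers learn all ciphertexts.
The rate per slot tends to $0.9/(1.225\,T)>\epsilon/8$.
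An active node has power at most $N_aQ$.
Operating for a fraction $\min\{1,P/(N_aQ)\}$ of the time gives \eqref{rate}.

\subsection{Proof of Proposition \ref{prop:cut}}\label{app:cut}
We follow the dependence balance method \cite{Hekstra,Gohari}.
Condition throughout on the seed and on all fading matrices, which the eavesdroppers know.
At a given time, let $\Psi_A$ consist of the messages, private randomness and past outputs of the nodes in $A$, and define $\Psi_B$ likewise.
Let $F$ consist of the past values of $\tilde{\bm z}$ and the past public messages.
Put $\Phi\triangleq I(\Psi_A;\Psi_B|F)$. Initially $\Phi=0$.

A public message is a function of $(\Psi_A,F)$ or of $(\Psi_B,F)$, so appending it to $F$ does not increase $\Phi$.
Now consider one slot.
The inputs $\bm x_A$ and $\bm x_B$ are functions of $(\Psi_A,F)$ and $(\Psi_B,F)$, respectively.
By the chain rule, the new value of $\Phi$ is
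\begin{align}\label{three}
&I(\Psi_A;\Psi_B|F,\tilde{\bm z})+I(\Psi_A;\bm y_B|\Psi_B,F,\tilde{\bm z})\nonumber\\
&\qquad+I(\bm y_A;\Psi_B,\bm y_B|\Psi_A,F,\tilde{\bm z}).
\end{align}
We have
\[
\bm y_B-\bm H_{BB}\bm x_B-\bm H_{BA}\tilde{\bm z}_A=\bm w_B-\bm H_{BA}\bm\nu_A.
\]
So the second term of \eqref{three} is at most $h(\bm w_B-\bm H_{BA}\bm\nu_A)-h(\bm w_B)$, which is the first term of \eqref{Delta}.
In the same way, the third term of \eqref{three} is at most the second term of \eqref{Delta}.

The first term of \eqref{three} exceeds the old value of $\Phi$ by
\begin{align*}
&I(\Psi_A;\tilde{\bm z}|\Psi_B,F)-I(\Psi_A;\tilde{\bm z}|F)\\
&\quad=h(\tilde{\bm z}|\Psi_B,F)+h(\tilde{\bm z}|\Psi_A,F)-h(\tilde{\bm z}|F)-h(\bm\nu).
\end{align*}
From \eqref{zf},
\begin{align*}
h(\tilde{\bm z}|\Psi_B,F)&\le h(\bm\nu_B)+h(\tilde{\bm z}_A|\tilde{\bm z}_B,F),\\
h(\tilde{\bm z}|\Psi_A,F)&\le h(\bm\nu_A)+h(\tilde{\bm z}_B|F).
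\end{align*}
The excess is therefore at most
\[
h(\bm\nu_A)+h(\bm\nu_B)-h(\bm\nu)=\log\frac{\det\bm\Sigma_{AA}\det\bm\Sigma_{BB}}{\det\bm\Sigma}.
\]
This is the third term of \eqref{Delta}, because $\det\bm\Sigma_{AA}=\det(\bm G_B^H\bm G_B)/\det(\bm G^H\bm G)$, and symmetrically for $B$.
Thus each slot increases $\Phi$ by at most $\Delta$.

Now average over the fading and the seed, and include them in $F$.
After $N$ slots, $\Phi\le N\bar\Delta$.
Let $W'$ denote the messages that go from $A$ to $B$.
Secrecy gives $H(W'|F)\ge Nn_{AB}R-o(N)$, and Fano's inequality gives $H(W'|\Psi_B,F)=o(N)$.
Hence $Nn_{AB}R\le\Phi+o(N)$, as claimed.

\subsection{Proof of Lemma \ref{lem:zf}}\label{app:zf}
Let $\mathbb T$ be the torus and $L_*$ its diameter.
Fix the location of the node that owns antenna $k$.
Let $\mathcal O$ be the ball of radius $L\le L_*$ around it, so that its area satisfies $|\mathcal O|\ge cL^2$.
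Let $\bm 1_{\mathcal O}$ be the diagonal projector onto the eavesdropping antennas in $\mathcal O$.

\emph{1) Spare dimensions in a ball.}
Delete that node from the network.
Let $\bm U$ be the projector onto the orthogonal complement in $\mathbb C^{K_e}$ of the remaining columns of $\bm G$, and put $\tau\triangleq\tr(\bm1_{\mathcal O}\bm U)$.
Translating all remaining terminals together preserves their joint law and does not change their channel matrix.
Hence any projector $\bm\Pi$ on $\mathbb C^{K_e}$ that is a function of this matrix satisfies
\begin{equation}\label{transport}
\E\tr(\bm1_{\mathcal O}\bm\Pi)=\frac{|\mathcal O|}{|\mathbb T|}\,\E\tr\bm\Pi .
\end{equation}
Since $\tr\bm U\ge c_2n$ and $|\mathbb T|\le n$, we get $\E\tau\ge c_2|\mathcal O|$.

We bound the variance by the Efron--Stein inequality \cite[Sec.~3.1]{BLM}.
It states that a function $\tau$ of independent coordinates satisfies $\operatorname{Var}\tau\le\sum_i\E(\tau-\tau_i)^2$, where $\tau_i$ is any function that does not depend on coordinate $i$.
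We use one coordinate per terminal.
For an eavesdropper it is the location.
For a node it is the location together with the normalized fading coefficients of its columns.
Let $\tau_i$ be the value of $\tau$ when terminal $i$ is deleted.

Deleting a node enlarges the range of $\bm U$ by at most $N_a$ dimensions.
Deleting an eavesdropper replaces this range by its subspace of vectors that vanish on that eavesdropper's antennas, which has codimension at most $N_a$.
In both cases $|\tau-\tau_i|=\tr(\bm1_{\mathcal O}\bm\Pi_i)$ for a projector $\bm\Pi_i$ of rank at most $N_a$.
By \eqref{transport},
\[
\E(\tau-\tau_i)^2\le N_a\E\tr(\bm1_{\mathcal O}\bm\Pi_i)\le N_a^2|\mathcal O|/|\mathbb T|.
\]
Since $|\mathbb T|\ge n/4$, summing gives $\operatorname{Var}\tau\le4c_1N_a^2|\mathcal O|$.

Let $\bm U_k$ be the projector onto the orthogonal complement of all columns of $\bm G$ except the $k$-th column $\bm g_k$.
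Then $\tau'\triangleq\tr(\bm1_{\mathcal O}\bm U_k)\ge\tau-N_a$.
By Chebyshev's inequality, there are constants $c_3>0$ and $L_0$ such that
\begin{equation}\label{spare}
\PP\{\tau'<c_3L^2\}\le CL^{-2},\qquad L_0\le L\le L_*.
\end{equation}
For $L=L_*$ we have $\tau'\ge c_2n$ surely.
So, after decreasing $c_3$, the probability in \eqref{spare} is zero for $L=L_*$.

\emph{2) The distance of a column from the others.}
We use the identity $1/\Sigma_{kk}=\|\bm U_k\bm g_k\|^2$.
Condition on all locations and on all other columns.
Then $\bm g_k$ is Gaussian with covariance at least $L^{-\alpha}\bm1_{\mathcal O}$.
The eigenvalues of $\bm U_k\bm1_{\mathcal O}\bm U_k$ lie in $[0,1]$ and sum to $\tau'$.
Hence, for $\lambda>0$,
\[
\E e^{-\lambda L^\alpha\|\bm U_k\bm g_k\|^2}
\le\det(\bm I+\lambda\bm U_k\bm1_{\mathcal O}\bm U_k)^{-1}\le(1+\lambda)^{-\tau'}.
\]
On the event $\tau'\ge c_3L^2$, Markov's inequality with $\lambda=1/y$ gives
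\begin{equation}\label{small}
\PP\big\{\Sigma_{kk}\ge L^{\alpha-2}/(c_3y)\big\}\le(ey)^{c_3L^2},\qquad y>0.
\end{equation}
Take $y=e^{-2}$ and combine this with \eqref{spare}:
\[
\PP\{\Sigma_{kk}\ge e^2L^{\alpha-2}/c_3\}\le CL^{-2}+e^{-c_3L^2}.
\]
This proves \eqref{tail} for $x\le x_*\triangleq e^2L_*^{\alpha-2}/c_3$, since bounded $x$ is covered by enlarging $C$.

For $x>x_*$, take $L=L_*$ and $y=e^{-2}x_*/x$ in \eqref{small}.
The probability is then at most $e^{-c_3L_*^2}(x_*/x)^{c_3L_*^2}$.
For large $n$ we have $c_3L_*^2\ge2/(\alpha-2)$, and $e^{-c_3L_*^2}x_*^{2/(\alpha-2)}$ is bounded.
This proves \eqref{tail} for all $x$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}
Cut the torus along two parallel circles into two strips of width $s/2$, and let $A$ and $B$ be the nodes in the two strips.
Let $\mathcal E$ be the event that $n_{AB}\ge n/10$ and that, in each strip, the eavesdropping antennas outnumber the transmit antennas by at least $(\rho-1)n/4$.
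By the law of large numbers, $\PP\{\mathcal E\}\to1$.
On $\mathcal E$, Proposition \ref{prop:cut} gives $\Ts\le5\bar\Delta$.
By Markov's inequality it suffices to show that
\begin{equation}\label{goal}
\E[\bar\Delta\,\mathbf 1_{\mathcal E}]\le Cf_\alpha(n).
\end{equation}

\emph{1) Comparing variance profiles.}
For an array $v=(v_{lk})$ of nonnegative numbers, let $\bm G_v$ have independent $\CN(0,v_{lk})$ entries.
Put $\mathcal F(v)\triangleq\E\log\det(\bm G_v^H\bm G_v)$ and $\bm\Sigma^v\triangleq(\bm G_v^H\bm G_v)^{-1}$.
We claim that, if $\bm G_v$ has full column rank almost surely, then
\begin{equation}\label{compare}
\mathcal F(v')\le\mathcal F(v)+\sum_k\E\log\Big(1+\Sigma^v_{kk}\sum_l|v'_{lk}-v_{lk}|\Big).
\end{equation}

First, $\mathcal F$ is nondecreasing in each variance.
Indeed, increasing the variances amounts to adding an independent Gaussian matrix $\bm\Gamma$ whose law is invariant under multiplication by a phase.
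By the Cauchy--Binet formula, $\log\det((\bm G_v+\zeta\bm\Gamma)^H(\bm G_v+\zeta\bm\Gamma))$ is the logarithm of a sum of squared moduli of polynomials in $\zeta$.
It is therefore subharmonic, and its average over $|\zeta|=1$ is at least its value at $\zeta=0$.

So we may replace $v'$ by $\max(v,v')$ and write $\bm G_{v'}=\bm G_v+\bm\Gamma$.
The matrix $\bm D\triangleq\E\bm\Gamma^H\bm\Gamma$ is diagonal, with $D_{kk}\le\sum_l|v'_{lk}-v_{lk}|$.
Jensen's inequality over $\bm\Gamma$ gives
\begin{align*}
\mathcal F(v')&\le\E\log\det(\bm G_v^H\bm G_v+\bm D)\\
&=\mathcal F(v)+\E\log\det(\bm I+\bm D^{1/2}\bm\Sigma^v\bm D^{1/2}).
\end{align*}
Hadamard's inequality now yields \eqref{compare}.

\emph{2) Closing each strip into a torus.}
Fix locations in $\mathcal E$.
Glue the two boundary circles of each strip to each other.
This gives two smaller tori.
Let $d^\circ$ be the distance on them, with $d^\circ=\infty$ between different strips, and let $d$ be the original distance.
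Let $v$ and $v^\circ$ be the variance profiles of the eavesdropping channel under $d$ and $d^\circ$, and write $\bm\Sigma^\circ\triangleq\bm\Sigma^{v^\circ}$.
The profile $v^\circ$ is block diagonal, so $\mathcal F(v^\circ)=\mathcal F(v_A^\circ)+\mathcal F(v_B^\circ)$, where a subscript selects columns.

Let $\delta_k$ be the distance from antenna $k$ to the boundary of its strip.
If either $d$ or $d^\circ$ from $k$ to another terminal is below $\delta_k$, then the two distances are equal.
Define
\[
b_k\triangleq N_a\sum\big(d^{-\alpha}\mathbf 1_{\{d\ge\delta_k\}}+(d^\circ)^{-\alpha}\mathbf 1_{\{d^\circ\ge\delta_k\}}\big),
\]
where the sum runs over all other terminals and distances are measured from $k$.
Then $\sum_l|v_{lk}-v^\circ_{lk}|\le b_k$.

Apply \eqref{compare} to bound $\mathcal F(v_A)$ in terms of $\mathcal F(v_A^\circ)$, $\mathcal F(v_B)$ in terms of $\mathcal F(v_B^\circ)$, and $\mathcal F(v^\circ)$ in terms of $\mathcal F(v)$.
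Adding the three inequalities gives
\begin{align*}
&\mathcal F(v_A)+\mathcal F(v_B)-\mathcal F(v)\\
&\quad\le\sum_k\E\big[\log(1+b_k\Sigma_{kk})+\log(1+b_k\Sigma^\circ_{kk})\big].
\end{align*}
The left side is the mean of the third term of \eqref{Delta}.

The matrix $\E\bm H_{BA}^H\bm H_{BA}$ is diagonal with $k$-th entry at most $b_k$, and $\bm H$ is independent of $\bm G$.
By the inequalities of Jensen and Hadamard, the first two terms of \eqref{Delta} have total mean at most $\sum_k\E\log(1+b_k\Sigma_{kk})$.
Consequently, with expectations over the fading only,
\begin{equation}\label{sumk}
\bar\Delta\le\sum_k\E\big[2\log(1+b_k\Sigma_{kk})+\log(1+b_k\Sigma^\circ_{kk})\big].
\end{equation}

\emph{3) Averaging over the locations.}
Condition on the location of antenna $k$ and write $\delta=\delta_k$.
Then $b_k$ is a sum of independent nonnegative terms, each at most $2N_a\delta^{-\alpha}$.
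Their total mean is at most $C\int_\delta^\infty r^{1-\alpha}dr\le C\delta^{2-\alpha}$.
Put $\varphi\triangleq\max(\delta^{2-\alpha},\delta^{-\alpha})$.
It follows that $\E\exp(b_k/\varphi)\le C$, so every moment of $b_k/\varphi$ is bounded.

Lemma \ref{lem:zf} applies to $\Sigma_{kk}$.
It also applies to $\Sigma^\circ_{kk}$ once we condition on which strip contains each terminal.
Indeed, $\mathcal E$ depends only on this information, and given it the terminals are independent and uniform on the smaller tori.

Let $p=1$ if $\alpha<4$, and $p=3/(2(\alpha-2))$ if $\alpha\ge4$.
In both cases $p\le1$ and $p<2/(\alpha-2)$.
For $Y=\Sigma_{kk}$ and for $Y=\Sigma^\circ_{kk}\mathbf 1_{\mathcal E}$, \eqref{tail} and H\"older's inequality give $\E(b_kY/\varphi)^p\le C$.
Using $\log(1+x)\le Cx^p$, and $\log(1+\varphi x)\le\log\varphi+\log(1+x)$ when $\varphi\ge1$, we obtain
\[
\E\log(1+b_kY)\le
\begin{cases}
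C\delta^{-(\alpha-2)p},&\delta\ge1,\\
C(1+\log(1/\delta)),&\delta<1.
\end{cases}
\]
Finally, $\delta_k$ is uniform on $[0,s/4]$ and $K\le N_an$. So \eqref{sumk} gives
\[
\E[\bar\Delta\,\mathbf 1_{\mathcal E}]\le C\sqrt n\,\Big(1+\int_1^{\sqrt n}\delta^{-(\alpha-2)p}\,d\delta\Big).
\]
The exponent $(\alpha-2)p$ equals $\alpha-2$ for $\alpha<4$ and $3/2$ otherwise.
This proves \eqref{goal}.

\subsection{Proof of Theorem \ref{thm:multihop}}\label{app:multihop}
\emph{1) Geometry.}
Tile the torus by equal square cells of area between $10\ln n$ and $40\ln n$.
By the Chernoff bound, w.h.p. each cell contains at most $C\log n$ terminals.
Call a point \emph{shielded} if it is at distance at least $r_0$ from every eavesdropper.
For a small constant $r_0$, at least half of each cell is shielded.
Conditioning on the eavesdroppers and taking a union bound over the cells, we find that w.h.p. each cell contains at least three shielded nodes.

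Summing over rings of cells shows that $\sum d^{-\alpha}\le C\log n$ at a shielded point, where the sum runs over the eavesdroppers.
So we can choose $Q=c/\log n$ such that $QN_a\sum d^{-\alpha}\le1/8$ at every shielded node.

Choose a leader in each cell.
Form a graph whose edges join each node to its leader and join the leaders of adjacent cells.
For an edge $(j,j')$, call every other node $k$ in the cell of $j$ a helper, and create the two links $(k,j)$ and $(k,j')$.
Every edge has a shielded helper.
Links have length $O(\sqrt{\log n})$, and each node belongs to $O(\log^2n)$ of them.
We can therefore schedule all links in $O(\log^2n)$ rounds, with each node in at most one link per round.
With the same schedule, Lemma \ref{lem:align} at full power delivers public data over every link, in either direction, at a constant rate per round.

\emph{2) A key on each link.}
In each round, apply Lemma \ref{lem:align} with $T=2$.
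On link $\ell=(k,j)$, the helper sends $\sqrt Q\,\xi\bm a$ from one antenna, where $\xi$ is a uniform sign.
The listener records $\beta\triangleq\operatorname{sign}\operatorname{Re}(\bar h_jy_j)$.
Suppose first that all residuals are zero.
Given $h_j$, the channel from $\xi$ to $\beta$ is binary symmetric, and
\[
c_\ell\triangleq I(\xi;\beta|h_j)\ge c_*\triangleq c(\log n)^{-1-\alpha/2}.
\]

Let $O$ consist of the eavesdropped signals of this use, the fading, and the variables $\xi$ and $\beta$ of all other links.
After the other inputs are subtracted, the eavesdroppers see $\xi\bm g$ in white noise, for a known vector $\bm g$.
If $k$ is shielded, then $\E\|\bm g\|^2\le1/8$.
By Pinsker's inequality, the laws of $O$ under $\xi=1$ and $\xi=-1$ are within total variation $\E\sqrt{2\|\bm g\|^2}\le1/2$, for every value of $h_j$.
Hence $O$ can be simulated from $h_j$ and a copy of $\xi$ that is erased with probability $1/2$.
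Also, $\beta$ and $O$ are independent given $(\xi,h_j)$.
It follows that $H(\beta|O)\ge1-c_\ell/2$.

Small residuals change the finitely many bits $\beta$ with arbitrarily small probability.
By Fano's inequality we may thus assume, in the actual scheme, that $H(\beta|O)\ge1-0.6c_\ell$ for shielded helpers and that $H(\xi\beta|h_j)\le1-0.95c_\ell$ for all helpers.

Following \cite{Maurer}, node $j$ draws a uniform index $M_\ell$ of rate $0.9c_\ell$.
It encodes the index by a public random code with entries $\pm1$, multiplies the codeword entrywise by $\beta^N$, and sends the result publicly to $k$.
The helper multiplies by $\xi^N$ and decodes $M_\ell$.
If $k$ is shielded, the public string and $O^N$ reveal at most $N-H(\beta^N|O^N)\le0.6Nc_\ell$ bits about $M_\ell$.
The indices and public strings of all other links are functions of $O^N$ and independent variables.
So $M_\ell$ has entropy at least $0.3Nc_*$ given the eavesdroppers' view and all other indices.

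Repeat $J$ times and hash each link to a key $\kappa_{kj}$ of $0.2Nc_*J$ bits.
Apply Lemma \ref{lem:hash} to the links with shielded helpers, including the indices of the other links in $E$.
Take limits in $J$ and $N$ as in Appendix \ref{app:linear}.
The keys of the links with shielded helpers are then asymptotically uniform, and jointly independent of the eavesdroppers' view and of the other keys.

\emph{3) Edge keys and routing.}
For each edge $(j,j')$, every helper $k$ sends $\kappa_{kj}\oplus\kappa_{kj'}$ publicly to $j'$.
Both ends then know $\bigoplus_k\kappa_{kj}$.
Every edge has a shielded helper and has links of its own, so these edge keys are jointly secret.
Their rate is at least $cc_*/\log^2n$ bits per slot.

Route each message to the leader of its source, then along a row and a column of cells, and then to its destination.
Use a one-time pad on every edge.
A row or column of cells contains $O(\sqrt{n\log n})$ nodes, so each edge carries $O(\sqrt{n\log n})$ messages.
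Every pair therefore obtains a rate of at least $cn^{-1/2}(\log n)^{-(\alpha+7)/2}$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, 1975.
\bibitem{Goel} S. Goel and R. Negi, ``Guaranteeing secrecy using artificial noise,'' \emph{IEEE Trans. Wireless Commun.}, vol. 7, 2008.
\bibitem{Zhou} X. Zhou, R. K. Ganti, J. G. Andrews, and A. Hj{\o}rungnes, ``On the throughput cost of physical layer security in decentralized wireless networks,'' \emph{IEEE Trans. Wireless Commun.}, vol. 10, 2011.
\bibitem{ZhangZhou} X. Zhang, X. Zhou, and M. R. McKay, ``Enhancing secrecy with multi-antenna transmission in wireless ad hoc networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 8, 2013.
\bibitem{Zheng} T.-X. Zheng, H.-M. Wang, Q. Yang, and M. H. Lee, ``Safeguarding decentralized wireless networks using full-duplex jamming receivers,'' arXiv preprint, 2016.
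\bibitem{Gupta} P. Gupta and P. R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{Franceschetti} M. Franceschetti, O. Dousse, D. N. C. Tse, and P. Thiran, ``Closing the gap in the capacity of wireless networks via percolation theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{Ozgur} A. \"Ozg\"ur, O. L\'ev\^eque, and D. N. C. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{Nazer} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Niesen} U. Niesen, ``Interference alignment in dense wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Koyluoglu} O. O. Koyluoglu, C. E. Koksal, and H. El Gamal, ``On secrecy capacity scaling in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
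\bibitem{Vasudevan} S. Vasudevan, D. Goeckel, and D. Towsley, ``Security-capacity trade-off in large wireless networks using keyless secrecy,'' in \emph{Proc. ACM MobiHoc}, 2010.
\bibitem{Capar} \c{C}. \c{C}apar, D. Goeckel, B. Liu, and D. Towsley, ``Secret communication in large wireless networks without eavesdropper location information,'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{ZhangFu} J. Zhang, L. Fu, and X. Wang, ``Asymptotic analysis on secrecy capacity in large-scale wireless networks,'' \emph{IEEE/ACM Trans. Netw.}, vol. 22, 2014.
\bibitem{Mirmohseni} M. Mirmohseni and P. Papadimitratos, ``Secrecy capacity scaling in large cooperative wireless networks,'' arXiv:1312.3198.
\bibitem{Khisti} A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas---Part II: The MIMOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Bassily} R. Bassily and S. Ulukus, ``Ergodic secret alignment,'' arXiv:1010.6057.
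\bibitem{Mukherjee} P. Mukherjee, J. Xie, and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks with no eavesdropper CSIT,'' arXiv:1506.06114.
\bibitem{Hekstra} A. P. Hekstra and F. M. J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.
\bibitem{Gohari} A. Gohari and G. Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.
\bibitem{Yassaee} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Maurer} U. M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ. Press, 2013.
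\end{thebibliography}

\end{document}
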